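# A short proof of the single-sample prophet inequality for matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caramanis, Faw, Papadigenopoulos and Pountourakis proved that greedy prices computed from one sample per edge are 32-competitive for matching in general graphs with edge arrivals. We give a one-page proof that the same policy is 16-competitive against the same adversary, matching the best bound we know for this policy. A padding trick removes the dependence between an edge's sample and its reward. One auxiliary run of greedy then replaces the sequential coin-tossing analysis of earlier proofs. The same proof gives the optimal factor 2 for a single choice, and hence those authors' theorem on matroids with a partition property.

## 1. The theorem

Consider a finite hypergraph whose edges are nonempty sets of at most $k$ vertices, with parallel edges allowed. Graphs are the case $k=2$. Two edges *meet* if they share a vertex, so every edge meets itself. A *matching* is a set of pairwise disjoint edges. Write $\mathrm{OPT}(w)$ for the maximum weight of a matching under weights $w$.

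Each edge $e$ has a *sample* $s_e$ and a *reward* $r_e$, both drawn from an unknown distribution $\mathcal D_e$ on $[0,\infty)$. All draws are independent. As in [1, 5], ties are broken by independent uniform labels attached to the draws.

The gambler sees all the samples in advance. The rewards then arrive one at a time, and she must accept or reject each edge on arrival. We study the deterministic, comparison-based policy of [1].

> **Policy.** Compute the greedy matching of the samples, taking heavier edges first. The *price* of a vertex is the sample of the greedy edge covering it, or $0$ if there is none. Accept an arriving edge if its reward beats the prices of all its vertices and it meets no edge accepted so far.

We let every reward beat the price of an uncovered vertex. This convention concerns only rewards equal to $0$, and the other convention is covered at the end of Section 2.

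Let $\mathrm{ALG}$ be the total reward collected under the worst arrival order, chosen after all samples and rewards are known. This is the *almighty adversary* of [1].

**Theorem 1.** $\ \mathbb E[\mathrm{OPT}(r)]\le k^2\,2^k\;\mathbb E[\mathrm{ALG}]$. *In particular, the policy is 16-competitive on every graph.*

### Previous results

- Caramanis et al. [1, Theorem 3.8] proved the ratio 32 for this policy on graphs.
- Independently, Dütting, Fusco, Lazos, Leonardi and Reiffenhäuser [2] proved the ratio 16. The two papers were merged in [3]. The argument of [2, 3] is the simplest earlier proof we know.
- Kaplan, Naori and Raz [4] obtained 11.66, the best ratio we know for the problem. They use a randomized variant of the policy, obtained by a reduction in the style of Azar, Kleinberg and Weinberg [6].
- For a single choice, Rubinstein, Wang and Weinberg [5] proved the optimal ratio 2. Abdi et al. [7] recently obtained ratio 2 for every matroid, with a different algorithm and an arrival order independent of the values.

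### What is new

The contribution is the proof. We do not improve the constants of [2, 3, 4]. Two devices give the simplification.

1. **Padding.** An edge's two values $y>z$ are assigned to sample and reward by a single coin, so earlier direct proofs must treat larger and smaller values differently. We replace the pair by the sequence $y,z,z,z,\dots$ and give every term its own independent coin. This reproduces the model exactly.
2. **An all-red run.** The main probability estimate was previously proved by following greedy forward to adaptively chosen "next" edges. We instead run greedy once, pretending that all later neighbors of a given value are samples. This names in advance at most $k$ coins on which success can be guaranteed.

The proof uses no outside results.

## 2. Proof of Theorem 1

### Step 1: Padding

Condition on the unordered pairs $\{s_e,r_e\}=\{y_e,z_e\}$, where $y_e>z_e$. What remains random is an independent fair choice, for each edge, of which value is the sample.

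We generate these choices as follows. Place on each edge $e$ an infinite sequence of *tokens* with weights
$$y_e,\ z_e,\ z_e,\ z_e,\ \dots$$
Color every token red or blue by an independent fair coin. Let $s_e$ be the weight of the first red token on $e$, and $r_e$ the weight of the first blue one. Both exist almost surely. The color of the first token receives $y_e$ and the other color receives $z_e$, so $(s,r)$ has the correct distribution.

Order all tokens by decreasing weight, keeping the copies of each $z_e$ in sequence. There are finitely many weights, so every nonempty set of tokens has a first element. Tokens *meet* if their edges do, and $w(\cdot)$ denotes total weight. A set of tokens *blocks* a token $x$ if it contains a token that is earlier than $x$ and meets $x$.

For a set $T$ of tokens, form the matching $\mathrm{Greedy}(T)$ by repeatedly picking the first token of $T$ that meets no token picked so far. Two facts are immediate from this definition.

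- **(a)** A token of $T$ is picked if and only if $\mathrm{Greedy}(T)$ does not block it.
- **(b)** Deleting unpicked tokens from $T$ does not change $\mathrm{Greedy}(T)$.

Let $R$ be the set of red tokens and let $G=\mathrm{Greedy}(R)$. Call a blue token a *candidate* if $G$ does not block it. Let
$$Q=\{\text{candidates that meet no later candidate}\}.$$
Then $Q$ is a matching, since the earlier of two candidates that meet is not in $Q$.

### Step 2: The all-red run

We claim that every token $x$ satisfies
$$\Pr[x\in Q]\ \ge\ 2^{-k}\Pr[x\text{ is a candidate}]\ =\ 2^{-k}\Pr[x\in G].\tag{1}$$

Whether $G$ blocks $x$ depends only on the colors of earlier tokens. If $x$ is not blocked, it belongs to $G$ when red and is a candidate when blue. This proves the equality.

For the inequality, let $N$ be the set of tokens that are later than $x$ and meet $x$. Condition on all colors outside $N$. These decide whether $x$ is a candidate; suppose it is. They also determine
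$$G'=\mathrm{Greedy}(R\cup N),$$
the result of greedy if all of $N$ were red.

The matching $G'$ contains at most $k$ tokens of $N$, since each of them uses a vertex of $x$. With probability at least $2^{-k}$, these tokens really are red. In that case $G'\subseteq R\subseteq R\cup N$, so $G=G'$ by (b). By (a), every token of $N$ is then either in $G$ or blocked by $G$. Hence none is a candidate, and $x\in Q$. This proves (1).

Multiplying (1) by the weight of $x$ and summing these nonnegative terms gives
$$\mathbb E[w(G)]\le 2^k\,\mathbb E[w(Q)].\tag{2}$$

### Step 3: Charging

We use the following observation twice.

> If every token of a matching $A$ meets a token of $B$ that is at least as heavy, then $w(A)\le k\,w(B)$.

It holds because each token of $B$ meets at most $k$ tokens of $A$.

First let $A$ be an optimal matching for the samples, with each edge represented by its first red token. By (a), every token of $A$ is in $G$ or blocked by $G$. Therefore
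$$\mathrm{OPT}(s)\le k\,w(G).\tag{3}$$

Next we turn to the policy. Of the red tokens on an edge, greedy can pick only the first. So $G$ is exactly the policy's greedy matching of the samples. Consequently, $r_e$ beats the prices on $e$ if and only if the first blue token on $e$ is a candidate.

Fix any arrival order, and let $B$ consist of the first blue tokens of the accepted edges. All of them are candidates. Take $x\in Q$, on an edge $e$. The first blue token on $e$ is no later than $x$, so it too is a candidate, and $r_e$ beats its prices. Thus $e$ is accepted or meets an accepted edge, which means that $x$ meets some $b\in B$. Since $b$ is a candidate and $x\in Q$, the token $b$ is no later than $x$, and so is at least as heavy.

The observation gives $w(Q)\le k\,w(B)$ for every arrival order. Hence
$$w(Q)\le k\,\mathrm{ALG}.\tag{4}$$

Finally, $r$ and $s$ have the same distribution. By (3), (2) and (4),
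$$\mathbb E[\mathrm{OPT}(r)]=\mathbb E[\mathrm{OPT}(s)]\le k\,\mathbb E[w(G)]\le k\,2^k\,\mathbb E[w(Q)]\le k^2\,2^k\,\mathbb E[\mathrm{ALG}].$$
Averaging over the pairs $\{y_e,z_e\}$ proves the theorem. $\qquad\blacksquare$

**Remarks.** As in [1], the bound holds for every fixed choice of the pairs. If a zero reward is taken not to beat a zero price, first remove the tokens of weight $0$ from $Q$ when proving (4). The tokens of $B$ are still candidates, and the edge of each remaining token of $Q$ still beats its prices, so the argument is unchanged.

## 3. The partition theorem

When $k=1$, the edges fall into disjoint groups, one for each vertex. In each group the policy accepts the first reward that beats the group's largest sample. Theorem 1 gives ratio 2, which is the theorem of [5].

This is the only ingredient needed for the meta-theorem of [1]. We include the short deduction, which follows [1].

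A matroid on a ground set $E$ has the *$\alpha$-partition property* if there is a possibly randomized procedure of the following kind. Given weights $X\sim\mathcal D=\prod_e\mathcal D_e$, it chooses $S\subseteq E$ independently of $X$ and reads only the weights on $S$. It then outputs disjoint sets $P_1,\dots,P_m\subseteq E\setminus S$ such that:

- choosing at most one element from each $P_i$ always gives an independent set;
- $\mathbb E\big[\sum_i\max_{e\in P_i}X_e\big]\ge\frac1\alpha\,\mathbb E[\mathrm{OPT}(X)]$, where $\mathrm{OPT}$ now denotes the matroid optimum.

**Corollary 2** ([1, Theorem 1.1]). *A matroid with the $\alpha$-partition property has a $2\alpha$-competitive single-sample policy. The policy runs in polynomial time if the partition procedure does.*

*Proof.* Run the procedure on the samples. Then run the $k=1$ policy on the groups $P_i$, rejecting all other elements. The accepted set is independent, and the additional work is polynomial.

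Condition on the procedure's random choices and on the samples in $S$. The groups are now fixed, and the draws outside $S$ keep their original distribution. Applying Theorem 1 and averaging gives
$$2\,\mathbb E[\mathrm{ALG}]\ge\mathbb E\Big[\sum_i\max_{e\in P_i}r_e\Big].$$
The vector $X$ that equals $s$ on $S$ and $r$ outside $S$ has law $\mathcal D$, independently of the procedure's random choices. The procedure produces the same groups on $X$ as on $s$. So the right side is at least $\mathbb E[\mathrm{OPT}(X)]/\alpha=\mathbb E[\mathrm{OPT}(r)]/\alpha$. $\qquad\blacksquare$

The results of [1] on transversal and truncated partition matroids concern other policies and are not treated here.

## 4. Comparison with earlier proofs

The table shows which parts of the earlier analyses of this policy are no longer needed.

| Task | Proof in [1] (ratio 32) | Proof in [2, 3] (ratio 16) | This proof (ratio 16) |
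|---|---|---|---|
| Handle the dependence between an edge's two values | A symmetry lemma, and a lemma discarding the smaller values at a cost of a factor 2 | An offline simulation that records how each edge was first used, with a proof of equivalence | Padding: all coins are independent and all tokens are treated alike |
| Define the favorable event | A three-part supporting event | A two-part safety condition on the heaviest candidate at each vertex | A candidate that meets no later candidate |
| Prove the probability bound $1/4$ | Two successive injections on coin configurations, with cases | Follow the process to the next relevant edge at each endpoint, whose coin may be fresh or already forced | One run of greedy names at most two coins |
| Pass to the policy's reward | Uniqueness and sufficiency lemmas, each with cases | Convert edge weights to vertex sums, then charge safe edges to distinct vertices | Reuse the charging that compares greedy with the optimum |

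In particular, the new proof needs no sequential exposure of coins and no distinction between identical, parallel and adjacent edges. This is why one argument covers both the single-choice inequality and the matching inequality, which previously had separate proofs.

**Credit for ideas.** Conditioning on the unordered pairs comes from [5]. The equality in (1) is the standard observation behind sample-and-price algorithms, used by Korula and Pál [8]. The set $Q$ corresponds to the "qualifying" edges in the red–blue analysis of [4], and is close to the supporting events of [1]. Inequality (3) is the classical guarantee for greedy.

Padding is related in spirit to Harb's sharding [9], which splits a random variable into independent pieces. Using a property like (b) in a sampling argument is familiar from Clarkson and Shor [10]. We have not seen the padding $y,z,z,\dots$ or the all-red run used for single-sample prophet inequalities.
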